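\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Cp}{C_c^+}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\title{A Haar measure for every hypergroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every locally compact hypergroup has a left Haar measure, as
conjectured by Jewett. The theorem holds for a larger class of convolutions, in
which supports need not be compact and the inversion need not reverse products.
For involutive convolutions with no condition on supports, we characterize the
existence of a measure satisfying the adjoint relation.
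\end{abstract}

\maketitle

\section{Introduction}

The double cosets of a compact subgroup, the conjugacy classes of a compact group
and the irreducible representations of a compact group can all be multiplied,
provided that the product of two points is allowed to be a probability measure.
In the seventies Dunkl~\cite{D}, Jewett~\cite{J} and Spector~\cite{S1} extracted
from such examples the notion of a locally compact hypergroup. Much of harmonic
analysis has since been carried over to this setting; see the book of Bloom and
Heyer~\cite{BH}. Nearly all of it depends on an invariant measure, without which
there is no convolution algebra $L^1$ and no regular representation. The
existence of this measure is usually added to the axioms as a standing
hypothesis. Jewett conjectured that the hypothesis is superfluous.

It is easy to see where the classical proof stops. Weil~\cite{We} measures a
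function by the total weight of the translates of a small bump needed to cover
it, and then lets the bump shrink. Jewett~\cite{J} carried out this construction
on an arbitrary hypergroup. He obtained a measure that is \emph{subinvariant}:
translating a positive function does not increase its integral. On a group one
now translates back and obtains equality. On a hypergroup a translation is an
averaging operator, and it cannot be undone.

Invariance was therefore established case by case. The compact and the discrete
hypergroups are treated in~\cite{J}, the commutative ones by Spector~\cite{S2},
and the nilpotent ones by Amini and Chu~\cite{AC}. Willson~\cite{Wi} obtained an
invariant measure from a fixed point theorem, under amenability together with a
positivity property of translations. The existence of an invariant measure on a
general hypergroup was announced by Chapovsky in a preprint of 2012~\cite{Ch}. We
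know of no published version, and later work such as~\cite{Wi} still treats the
question as open. We neither use nor assess the argument of~\cite{Ch}. Our
theorems also cover convolutions that are not hypergroups.

We do not aim at invariance directly. It is known~\cite{J} that a Haar measure
$m$, if there is one, satisfies the \emph{adjoint relation}
\[
\int f(y)\,h(x*y)\,dm(y)=\int h(y)\,f(\bar x*y)\,dm(y).
\]
Although this says more than invariance, it is easier to prove. Interchanging $f$
with $h$ and $x$ with $\bar x$ interchanges the two sides, so an inequality in one
direction is enough. Such an inequality comes out of Weil's construction as soon
as one records the positions of the translates in a covering, as well as their
total weight. It turns out that Jewett's subinvariant measure is itself the Haar
measure.

This argument extends in two directions. First, it uses the axioms on supports
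only through one property of the covering numbers, which we call locality. Under
a mild uniformity condition, locality is also necessary for the adjoint relation,
and we obtain a criterion that makes no reference to supports. Second, the
symmetry used above rests on the involution axiom
$(\delta_x*\delta_y)^-=\delta_{\bar y}*\delta_{\bar x}$. This axiom fails in
natural examples, for instance for fusion rules weighted by a dimension function
that distinguishes an object from its conjugate. We show that a Haar measure
exists without it. This requires a further argument, based on a version in the
mean of the approximation theorem of Cartan~\cite{Ca}.

The paper is organized as follows. Section~\ref{sec:def} contains the axioms and
the statements of the main theorems. Section~\ref{sec:cov} develops the covering
numbers. In Section~\ref{sec:adj} we prove the adjoint inequality and settle the
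involutive case. A reader interested only in Jewett's conjecture may stop at
Corollary~\ref{cor:jewett}. In Section~\ref{sec:noninv} we remove the involution
axiom. Section~\ref{sec:uniq} deals with uniqueness and with the regular
representation. Two appendices collect what we need on Radon measures and on
supports in a hypergroup.

A word on terminology. ``Hypergroup'' always has the meaning of~\cite{J,BH}, where
Jewett's name for it is ``convo''. The expression ``weak hypergroup'' has several
meanings in the literature; here it refers only to Definition~\ref{def:weak}.

\section{Basic definitions and axioms}\label{sec:def}

Throughout, $K$ is a locally compact Hausdorff space. No countability assumption
is made. A \emph{measure} is a positive Radon measure, and we write $m(u)$ for
$\int u\,dm$. The set of non-negative continuous functions with compact support
is denoted by $\Cp$. The notation $\chi\uparrow1$ means that $\chi$ runs through
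the upward directed set $\{\chi\in\Cp:\chi\le1\}$. We use the monotone convergence
theorem and Tonelli's theorem for non-negative lower semicontinuous functions, in
the form recalled in Appendix~\ref{app:radon}.

\begin{Def}\label{def:conv}
Suppose that a probability measure $\delta_x*\delta_y$ on $K$ is given for all
$x,y\in K$, and write $f(x*y)=(\delta_x*\delta_y)(f)$. Suppose also that
$x\mapsto\bar x$ is a homeomorphism of $K$ whose square is the identity. We call
$K$ a \emph{convolution space} if
\begin{enumerate}
\item $(x,y)\mapsto f(x*y)$ is continuous for every $f\in\Cp$;
\item for all $x,y,z\in K$ and $f\in\Cp$,
\[
\int f(u*z)\,d(\delta_x*\delta_y)(u)=\int f(x*u)\,d(\delta_y*\delta_z)(u);
\]
\item there is $e\in K$ with $\delta_e*\delta_x=\delta_x*\delta_e=\delta_x$ for
all $x\in K$.
\end{enumerate}
\end{Def}

We put $f^-(x)=f(\bar x)$ and $\mu^-(f)=\mu(f^-)$. For a bounded continuous
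function $f$ we define
\[
(L_xf)(y)=f(x*y),\qquad (L'_xf)(y)=f^-(\bar y*x).
\]
These functions are bounded and jointly continuous in $(x,y)$, by
Lemma~\ref{lem:cont}. The operators $L_x$ and $L'_x$ are positive and preserve the
constants, and $L_e=L'_e$ is the identity. Associativity reads
\begin{equation}\label{eq:assoc}
L_yL_xf=\int L_zf\,d(\delta_x*\delta_y)(z).
\end{equation}

\begin{Def}\label{def:invol}
A convolution space is \emph{involutive} if
$(\delta_x*\delta_y)^-=\delta_{\bar y}*\delta_{\bar x}$ for all $x,y$. It is
\emph{irreducible} if for every $y\in K$ and every non-zero $f\in\Cp$ there is
$x\in K$ with $f(x*y)>0$.
\end{Def}

In the involutive case $L'_x=L_{\bar x}$. Moreover $\bar e$ is then an identity,
so $\bar e=e$.

\begin{Def}\label{def:weak}
A convolution space is a \emph{weak hypergroup} if
\begin{enumerate}
\item $e\in\supp(\delta_{\bar x}*\delta_x)$ for every $x\in K$;
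\item for every compact set $C$ and every open set $O\supset C$ there is an open
neighbourhood $V$ of $e$ such that $(\delta_{\bar x}*\delta_y)(V)=0$ whenever one
of the points $x,y$ lies in $C$ and the other lies outside $O$.
\end{enumerate}
\end{Def}

The first condition with $x=e$ again gives $\bar e=e$.

\begin{Rem}\label{rem:examples}
Every hypergroup is an involutive weak hypergroup; see
Appendix~\ref{app:supports}. A weak hypergroup need not be involutive. Let $K$ be
the discrete set of irreducible representations of $SU(3)$, with conjugation as
$a\mapsto\bar a$ and with tensor product multiplicities $N_{ab}^c$. Let $d(a)>0$
be the value of the character of $a$ at $\operatorname{diag}(2,2,1/4)\in
SL(3,\mathbb C)$. Then
\[
\delta_a*\delta_b=\sum_cN_{ab}^c\,\frac{d(c)}{d(a)d(b)}\,\delta_c
\]
defines a weak hypergroup. For the defining representation $a$ we have
$d(a)=17/4$ and $d(\bar a)=5$. The weight $d(\bar a)/d(a)^2$ of $\bar a$ in
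$\delta_a*\delta_a$ therefore differs from the weight $d(a)/d(\bar a)^2$ of $a$ in
$\delta_{\bar a}*\delta_{\bar a}$.
\end{Rem}

\begin{Def}\label{def:haar}
A measure $m$ on a convolution space is \emph{left invariant} if $m(L_xh)=m(h)$
for all $x\in K$ and $h\in\Cp$. If also $m\ne0$, it is a \emph{left Haar measure}.
Right invariance is defined symmetrically. We say that $m$ satisfies the
\emph{adjoint relation} if
\begin{equation}\label{eq:adjoint}
m(f\cdot L_xh)=m(h\cdot L'_xf)\qquad(x\in K,\ f,h\in\Cp).
\end{equation}
\end{Def}

Letting $f\uparrow1$ in \eqref{eq:adjoint}, we see that such a measure is left
invariant. Letting $h\uparrow1$, we get $m(L'_xf)=m(f)$, which says that $m^-$ is
right invariant.

For $g\in\Cp$ and $t\in K$ we put
\[
g_t=L_{\bar t}\,g,\qquad\text{that is,}\qquad g_t(s)=g(\bar t*s).
\]
If $g$ is a bump at $e$, one should think of $g_t$ as a bump at $t$.

\begin{Def}\label{def:cov}
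Let $G$ be a non-empty subset of $\Cp\setminus\{0\}$ and let $h\in\Cp$. A
\emph{covering} of $h$ by $G$ is an inequality
\begin{equation}\label{eq:cover}
h\le\sum_{i=1}^nc_i\,(g_i)_{t_i},\qquad c_i\ge0,\quad g_i\in G,\quad t_i\in K.
\end{equation}
The \emph{covering number} $(h:G)$ is the infimum of $\sum c_i$ over all
coverings. We write $(h:g)$ for $(h:\{g\})$.

A net $(G_\alpha)$ of such sets is \emph{local} if no function
$(\,\cdot:G_\alpha)$ vanishes identically and if, for every $f\in\Cp$ and
$\eps>0$, we have eventually
\begin{equation}\label{eq:local}
(f\cdot g_t:G_\alpha)\le f(t)+\eps\qquad(g\in G_\alpha,\ t\in K).
\end{equation}
\end{Def}

We say that a net $(g_\alpha)$ in $\Cp\setminus\{0\}$ \emph{shrinks to $e$} if
every neighbourhood of $e$ eventually contains $\supp g_\alpha$. We can now state
our results.

\begin{Thm}\label{thm:main}
Let $K$ be a weak hypergroup, for instance a hypergroup. Then:
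\begin{enumerate}
\item $K$ has a left Haar measure $m$, and $\supp m=K$.
\item The measure $m$ satisfies the adjoint relation, and $m^-$ is right
invariant.
\item Every left invariant measure is a scalar multiple of $m$.
\item If $(g_\alpha)$ shrinks to $e$, then for all $f,h\in\Cp$ with $f\neq0$,
\[
\lim_\alpha\frac{(h:g_\alpha)}{(f:g_\alpha)}=\frac{m(h)}{m(f)}.
\]
\item If $K$ is involutive, then the Banach $*$-algebra $M(K)$ of bounded complex
measures has a faithful $*$-representation on $L^2(m)$.
\end{enumerate}
\end{Thm}

\begin{Thm}\label{thm:criterion}
Let $K$ be an involutive convolution space. Consider the following statements:
\begin{enumerate}
\item $K$ is irreducible and admits a local net.
\item $K$ has a measure of full support that satisfies the adjoint relation.
\end{enumerate}
Statement {\rm 1} implies Statement {\rm 2}. The two are equivalent if, for every
$f\in\Cp$, we have $f(t*z)\to f(t)$ uniformly in $t\in K$ as $z\to e$.
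\end{Thm}

\section{Covering numbers}\label{sec:cov}

In the first three lemmas $K$ is an irreducible convolution space and $G$ is a
non-empty subset of $\Cp\setminus\{0\}$. For $g\in G$ the open sets $\{g_t>0\}$
cover $K$, by irreducibility. Hence every $h\in\Cp$ has a covering, and
$(h:G)<\infty$. The function $(\,\cdot:G)$ is clearly monotone, subadditive and
positively homogeneous.

\begin{Lem}\label{lem:HB}
For every $u\in\Cp$ there is a measure $\nu$ such that $\nu(u)=(u:G)$ and
$\nu(v)\le(v:G)$ for all $v\in\Cp$.
\end{Lem}

\begin{proof}
The formula $p(v)=(\max(v,0):G)$ defines a sublinear functional on the real space
$C_c(K)$. By the Hahn--Banach theorem there is a linear functional $\nu\le p$ with
$\nu(u)=p(u)$. It is positive, because $\nu(-v)\le p(-v)=0$ for $v\in\Cp$.
\end{proof}

The next lemma estimates a translate of $h$ in terms of the positions $t_i$ in a
covering of $h$.

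\begin{Lem}\label{lem:key}
Let $f\in\Cp$, and let $w$ be a bounded continuous function such that
$(f\cdot g_t:G)\le w(t)$ for all $g\in G$ and $t\in K$. Then for every covering
\eqref{eq:cover} of a function $h\in\Cp$ and every $x\in K$,
\[
(f\cdot L_xh:G)\le\sum_ic_i\,(L'_xw)(t_i).
\]
In particular $(fh:G)\le\sum_ic_i\,w(t_i)$.
\end{Lem}

\begin{proof}
By \eqref{eq:assoc},
\begin{equation}\label{eq:shift}
L_xg_t=\int g_{\bar z}\,d(\delta_{\bar t}*\delta_x)(z).
\end{equation}
Let $\nu$ be the measure given by Lemma~\ref{lem:HB} for $u=f\cdot L_xh$. For
$g\in G$ we get
\[
\nu(f\cdot L_xg_t)=\int\nu(f\cdot g_{\bar z})\,d(\delta_{\bar t}*\delta_x)(z)
\le\int w(\bar z)\,d(\delta_{\bar t}*\delta_x)(z)=(L'_xw)(t).
\]
Now apply $L_x$ to \eqref{eq:cover}, multiply by $f$ and integrate against $\nu$.
The last assertion is the case $x=e$.
\end{proof}

\begin{Lem}\label{lem:compare}
For $f,h\in\Cp$ with $f\ne0$ we have $(h:G)\le(h:f)\,(f:G)$.
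\end{Lem}

\begin{proof}
Choose $\chi\in\Cp$ with $\chi\le1$ and $\chi=1$ on $\supp h$. Since
$(\chi g_t:G)\le1$ for $g\in G$, Lemma~\ref{lem:key} with $w=1$ gives
$(\chi\cdot L_xf:G)\le(f:G)$ for all $x$. If $h\le\sum c_if_{t_i}$, then
$h\le\sum c_i\chi f_{t_i}$, and so $(h:G)\le(f:G)\sum c_i$.
\end{proof}

We now check that weak hypergroups are irreducible and have local nets.

\begin{Lem}\label{lem:weak}
Let $K$ be a weak hypergroup.
\begin{enumerate}
\item $K$ is irreducible.
\item Let $f\in\Cp$, let $O\supset\supp f$ be open and let $\eps>0$. There is a
neighbourhood $V$ of $e$ such that every $g\in\Cp$ supported in $V$ satisfies
\begin{equation}\label{eq:near}
|f(s)-f(t)|\,g_t(s)\le\eps\,1_O(s)\,1_O(t)\,g_t(s)\qquad(s,t\in K).
\end{equation}
\item If $(g_\alpha)$ shrinks to $e$, then the net of one-element sets
$\{g_\alpha\}$ is local.
\end{enumerate}
\end{Lem}

\begin{proof}
Ad 1. Let $y\in K$, and let $f\in\Cp$ and $z\in K$ satisfy $f(z)>0$. The
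continuous function $L_zf\ge0$ is positive at $e$, which lies in the support of
$\delta_{\bar y}*\delta_y$. Therefore
\[
0<(L_zf)(\bar y*y)=\int f(x*y)\,d(\delta_z*\delta_{\bar y})(x),
\]
and $f(x*y)>0$ for some $x$.

Ad 2. Cover $\supp f$ by finitely many compact sets $C_j$, each contained in an
open set $O_j\subset O$ on which the oscillation of $f$ is at most $\eps$. Let $V$
be the intersection of the neighbourhoods that Definition~\ref{def:weak} attaches
to the pairs $(C_j,O_j)$. Suppose that the left side of \eqref{eq:near} is not
zero. Then one of the points $s,t$ lies in some $C_j$, and
$(\delta_{\bar t}*\delta_s)(V)>0$. Hence both points lie in $O_j$, and
\eqref{eq:near} follows.

Ad 3. We have $(h:g)\ge\norm h_\infty/\norm g_\infty$, so the covering numbers do
not vanish identically. By \eqref{eq:near}, $f\cdot g_t\le(f(t)+\eps)\,g_t$ when
$g$ is supported in $V$. This is a covering, and it gives \eqref{eq:local}.
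\end{proof}

\section{The adjoint inequality}\label{sec:adj}

The first assertion below is the construction of Weil~\cite{We} and
Jewett~\cite{J}, adapted to local nets. The second is the main step of the paper.

\begin{Prop}\label{prop:ineq}
Let $K$ be an irreducible convolution space with a local net $(G_\alpha)$, and fix
a non-zero $f_0\in\Cp$.
\begin{enumerate}
\item There are a subnet and a measure $m$ of full support such that, along the
subnet,
\begin{equation}\label{eq:limit}
m(h)=\lim_\alpha\frac{(h:G_\alpha)}{(f_0:G_\alpha)}\qquad(h\in\Cp).
\end{equation}
\item This measure satisfies the \emph{adjoint inequality}
\begin{equation}\label{eq:ineq}
m(f\cdot L_xh)\le m(h\cdot L'_xf)\qquad(x\in K,\ f,h\in\Cp).
\end{equation}
\end{enumerate}
\end{Prop}

\begin{proof}
Ad 1. Since $(\,\cdot:G_\alpha)$ does not vanish identically,
Lemma~\ref{lem:compare} shows that $(f_0:G_\alpha)>0$ and that
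\[
\frac1{(f_0:h)}\le\frac{(h:G_\alpha)}{(f_0:G_\alpha)}\le(h:f_0)
\qquad(h\in\Cp,\ h\ne0).
\]
By Tychonoff's theorem we may pass to a subnet along which all the limits
\eqref{eq:limit} exist. The functional $m$ is subadditive and positively
homogeneous, and $m(h)>0$ for $h\ne0$. It remains to prove that it is additive.

Let $h_1,h_2\in\Cp$ and $\eta,\eps>0$. Choose $\chi\in\Cp$ equal to $1$ on
$\supp(h_1+h_2)$, and put $h=h_1+h_2+\eta\chi$. Define $f_j=h_j/h$ where $h>0$,
and $f_j=0$ elsewhere. Then $f_j\in\Cp$ and $f_1+f_2\le1$. For large $\alpha$,
Lemma~\ref{lem:key} applies to $f_j$ with $w=f_j+\eps$. Every covering of $h$ by
$G_\alpha$ therefore satisfies
\[
(h_1:G_\alpha)+(h_2:G_\alpha)\le\sum_ic_i\bigl(f_1(t_i)+f_2(t_i)+2\eps\bigr)
\le(1+2\eps)\sum_ic_i.
\]
It follows that
\[
m(h_1)+m(h_2)\le(1+2\eps)\,m(h)\le(1+2\eps)\bigl(m(h_1+h_2)+\eta\,m(\chi)\bigr).
\]
Letting $\eps,\eta\to0$, we see that $m$ is additive. So it extends to a measure.

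Ad 2. We may assume that $f\le1$. Then $u=L'_xf$ is continuous and $0\le u\le1$.
Choose $\chi\in\Cp$ with $\chi\le1$ and $\chi=1$ on $\supp h$, and put
$v=\chi\,(1-u)\in\Cp$. Let $\eps>0$. For large $\alpha$, condition
\eqref{eq:local} holds for both $f$ and $v$. We apply Lemma~\ref{lem:key} twice to
the same covering of $h$ by $G_\alpha$:
\[
(f\cdot L_xh:G_\alpha)\le\sum_ic_i\bigl(u(t_i)+\eps\bigr),\qquad
(vh:G_\alpha)\le\sum_ic_i\bigl(v(t_i)+\eps\bigr).
\]
Add these inequalities, use $u+v\le1$, and take the infimum over all coverings.
This gives
\[
(f\cdot L_xh:G_\alpha)+(vh:G_\alpha)\le(1+2\eps)\,(h:G_\alpha).
\]
In the limit, $m(f\cdot L_xh)+m(vh)\le m(h)$. Since $vh=h-uh$, this is
\eqref{eq:ineq}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Ad $1\Rightarrow2$. Let $m$ be the measure of Proposition~\ref{prop:ineq}. Since
$L'_x=L_{\bar x}$, two applications of \eqref{eq:ineq} give
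\[
m(f\cdot L_xh)\le m(h\cdot L_{\bar x}f)\le m(f\cdot L_xh).
\]

Ad $2\Rightarrow1$. Assume the uniformity condition, and let $m$ be as in
Statement~2. By the involution axiom $g_t(s)=g^-(\bar s*t)$. The adjoint relation
therefore gives, for $g,h\in\Cp$,
\begin{equation}\label{eq:smear}
\int h(t)\,g_t(s)\,dm(t)=\int g^-(z)\,h(s*z)\,dm(z).
\end{equation}
As $h\uparrow1$ the right side tends to $m(g^-)$, which is positive if $g\ne0$.
Hence $K$ is irreducible.

For a neighbourhood $V$ of $e$, let $G_V$ be the set of all $g\in\Cp$ with
$\supp g\subset V$ and $m(g)=1$. We claim that $(u:G_V)=m(u)$ for $u\in\Cp$.
Integrating a covering and using left invariance, we get $m(u)\le(u:G_V)$. For the
converse, let $\eta>0$, choose $\chi\in\Cp$ with $\chi\le1$ and $\chi=1$ on
$\supp u$, and put $h=u+\eta\chi$. Choose $g=g^-\in G_V$ with support so close to
$e$ that $h(s*z)\ge h(s)-\eta$ for all $s\in K$ and $z\in\supp g$. By
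\eqref{eq:smear},
\[
u\le\int h(t)\,\chi g_t\,dm(t).
\]
The measure $\nu$ of Lemma~\ref{lem:HB} satisfies $\nu(\chi g_t)\le1$, so
\[
(u:G_V)=\nu(u)\le m(h)=m(u)+\eta\,m(\chi).
\]
This proves the claim. Consequently, for $f\in\Cp$ and $g\in G_V$,
\[
(f\cdot g_t:G_V)=m(f\cdot L_{\bar t}\,g)=\int g(z)\,f(t*z)\,dm(z).
\]
If $V$ is small enough, this is at most $f(t)+\eps$ for all $t$. Thus $(G_V)$ is a
local net.
\end{proof}

Combining the implication $1\Rightarrow2$ with Lemma~\ref{lem:weak} and
Proposition~\ref{prop:DJS}, we obtain

\begin{Cor}\label{cor:jewett}
Every hypergroup has a left Haar measure.
\end{Cor}

\section{Haar measure without the involution axiom}\label{sec:noninv}

In this section and the next, $K$ is a weak hypergroup and $m$ is a measure of
full support satisfying \eqref{eq:ineq}. Such a measure exists by
Lemma~\ref{lem:weak} and Proposition~\ref{prop:ineq}. The operators $L'_x$ need no
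longer be left translations, so \eqref{eq:ineq} does not imply its own converse.
Letting $f\uparrow1$ or $h\uparrow1$ in it, we get only
\begin{equation}\label{eq:subsuper}
m(L_xh)\le m(h),\qquad m(f)\le m(L'_xf).
\end{equation}
These two inequalities point in opposite directions. We shall use Tonelli's
theorem to show that, for a small bump, both are nearly equalities on average.

\begin{Lem}\label{lem:dom}\mbox{}
\begin{enumerate}
\item If $\mu$ and $\lambda$ are finite measures and $\lambda\le c\,m$, then
$\mu*\lambda\le c\norm\mu\,m$.
\item For every compact set $C$ there is a constant $c_C$ such that
$m(E)\le c_C\,m^-(E)$ for all Borel sets $E\subset C$.
\end{enumerate}
\end{Lem}

\begin{proof}
Ad 1. For $f\in\Cp$ we have, by \eqref{eq:subsuper},
\[
(\mu*\lambda)(f)=\int\lambda(L_xf)\,d\mu(x)\le c\norm\mu\,m(f).
\]

Ad 2. Fix $y_0\in K$ and a non-zero $h\in\Cp$. Since $K$ is irreducible and $m$
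has full support, there is $\varphi\in\Cp$ for which the continuous function
\[
w(y)=\int\varphi(x)\,h(x*y)\,dm(x)
\]
is positive at $y_0$. Integrate \eqref{eq:ineq} with respect to
$\varphi(x)\,dm(x)$ and use the first inequality of \eqref{eq:subsuper}:
\[
m(fw)\le\iint h(t)\,\varphi(x)\,f^-(\bar t*x)\,dm(x)\,dm(t)
\le\norm\varphi_\infty\,m(h)\,m^-(f).
\]
This holds for all $f\in\Cp$. So $m$ is dominated by a multiple of $m^-$ on a
neighbourhood of $y_0$. Finitely many such neighbourhoods cover $C$.
\end{proof}

From now on $g$ runs through a fixed net that shrinks to $e$ and satisfies
\[
g=g^-,\qquad m(g)=1.
\]
Such a net exists because $\bar e=e$ and $m$ has full support. We introduce the
lower semicontinuous functions
\[
A_g(s)=\int g_t(s)\,dm(t)=m(L'_sg),\qquad
B_g(t)=\int g_t(s)\,dm(s)=m(L_{\bar t}\,g).
\]
By \eqref{eq:subsuper},
\begin{equation}\label{eq:AB}
B_g\le1\le A_g.
\end{equation}
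For $h\in\Cp$ we define the continuous function
\[
h^g(s)=\int h(t)\,g_t(s)\,dm(t).
\]

\begin{Lem}\label{lem:cartan}
Let $h\in\Cp$. Then eventually $h^g\in\Cp$, and
\[
m\bigl(h\,(1-B_g)\bigr)\to0,\qquad m\bigl(|h^g-h|\bigr)\to0.
\]
\end{Lem}

\begin{proof}
Let $O$ be a relatively compact open set containing $\supp h$, and let $\eps>0$.
Eventually \eqref{eq:near} holds with $h$ in place of $f$. Then $h^g$ vanishes
outside $O$. With the convention $0\cdot\infty=0$, the function $hA_g$ is finite
and
\begin{equation}\label{eq:pointwise}
|h^g(s)-h(s)A_g(s)|\le\eps\,1_O(s)\int_Og_t(s)\,dm(t).
\end{equation}
Integrating over $s$ and using $B_g\le1$, we get
$m(|h^g-hA_g|)\le\eps\,m(O)$. On the other hand $m(h^g)=m(hB_g)$ by Tonelli's
theorem. Hence
\[
m\bigl(h\,(A_g-1)\bigr)+m\bigl(h\,(1-B_g)\bigr)=m(hA_g)-m(h^g)\le\eps\,m(O).
\]
By \eqref{eq:AB} both terms on the left are non-negative, so each is at most
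$\eps\,m(O)$. It also follows that $m(|h^g-h|)\le2\eps\,m(O)$.
\end{proof}

\begin{Prop}\label{prop:mean}
Let $\lambda$ be a finite measure dominated by a multiple of $m$. Then for every
bounded continuous function $h\ge0$,
\[
\int m(L_xh)\,d\lambda(x)=\norm\lambda\,m(h).
\]
\end{Prop}

\begin{proof}
By monotone convergence we may assume that $h\in\Cp$. Denote the left side by
$\Lambda(h)$. By \eqref{eq:subsuper}, $\Lambda$ is a measure and
$\Lambda\le\norm\lambda\,m$. Lemma~\ref{lem:cartan} therefore shows that
$\Lambda(h^g)\to\Lambda(h)$.

We compute the same limit in another way. Put $\pi=(h\,m)^-*\lambda$. By
\eqref{eq:shift},
\begin{align*}
\Lambda(h^g)&=\iint h(t)\,m(L_xg_t)\,dm(t)\,d\lambda(x)\\
&=\iint h(t)\int B_g(\bar z)\,d(\delta_{\bar t}*\delta_x)(z)\,dm(t)\,d\lambda(x)
=\pi(B_g^-).
\end{align*}
The measure $\pi$ has total mass $\norm\lambda\,m(h)$. Let $\eta>0$, and choose a
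compact set $C$ with $\pi(K\setminus C)<\eta$. By the two parts of
Lemma~\ref{lem:dom}, there is a constant $c$ such that $\pi\le c\,m^-$ on $C$. Put
$C^-=\{\bar z:z\in C\}$. Since $0\le B_g\le1$, we have
\[
0\le\norm\pi-\pi(B_g^-)\le\eta+c\int_{C^-}(1-B_g)\,dm.
\]
The last integral tends to $0$ by Lemma~\ref{lem:cartan}, applied to a function
that equals $1$ on $C^-$. As $\eta$ is arbitrary,
$\Lambda(h^g)\to\norm\lambda\,m(h)$.
\end{proof}

\begin{Thm}\label{thm:invariant}
The measure $m$ is left invariant and satisfies the adjoint relation.
\end{Thm}

\begin{proof}
Choose $\varphi\in\Cp$ with $m(\varphi)=1$, and put $\lambda=\varphi\,m$. Let
$x\in K$ and $h\in\Cp$. By Lemma~\ref{lem:dom}, the probability measure
$\delta_x*\lambda$ is also dominated by a multiple of $m$. We apply
Proposition~\ref{prop:mean} first to $\lambda$ and $L_xh$, and then to
$\delta_x*\lambda$ and $h$. In view of \eqref{eq:assoc},
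\[
m(L_xh)=\int m(L_yL_xh)\,d\lambda(y)=\int m(L_zh)\,d(\delta_x*\lambda)(z)=m(h).
\]

For the second assertion put $D(f)=m(h\cdot L'_xf)-m(f\cdot L_xh)$. This
functional is linear, and it is positive by \eqref{eq:ineq}. If $f,\chi\in\Cp$ and
$f\le\chi\le1$, then
\[
0\le D(f)\le D(\chi)\le m(h)-m(\chi\cdot L_xh).
\]
As $\chi\uparrow1$ the right side tends to $m(h)-m(L_xh)=0$. Hence $D=0$.
\end{proof}

Together with the remark following Definition~\ref{def:haar}, this proves
Assertions 1 and 2 of Theorem~\ref{thm:main}.

\section{Uniqueness and the regular representation}\label{sec:uniq}

For hypergroups that are assumed to have a Haar measure, uniqueness and the
faithfulness of the regular representation are due to Jewett~\cite{J}. We include
proofs because our axioms are weaker.

\begin{proof}[Proof of Assertions {\rm 3--5} of Theorem~\ref{thm:main}]
Ad 3. The adjoint relation gives $A_g(s)=m(L'_sg)=m(g)=1$ for all $s$. So
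\eqref{eq:pointwise} becomes $|h^g-h|\le\eps\,1_O$. Thus $h^g\to h$ uniformly,
with supports in a fixed compact set. If $n$ is a left invariant measure, then
\[
n(h)=\lim_gn(h^g)=\lim_g\int h(t)\,n(g_t)\,dm(t)=\lim_gn(g)\,m(h).
\]
The net $n(g)$ does not depend on $h$. Hence it converges to a number $c\ge0$, and
$n=c\,m$.

Ad 4. By Lemma~\ref{lem:weak} and Proposition~\ref{prop:ineq}, every subnet of the
functionals $(\,\cdot:g_\alpha)/(f:g_\alpha)$ has a further subnet that converges
to a measure of full support satisfying \eqref{eq:ineq}. This measure is left
invariant by Theorem~\ref{thm:invariant}, and its value at $f$ is $1$. By
Assertion~3 it equals $m/m(f)$. So the whole net converges to $m/m(f)$.

Ad 5. The involution of $M(K)$ sends $\mu$ to the complex conjugate of $\mu^-$.
For $\mu\in M(K)$ and a bounded continuous function $f\in L^2(m)$, put
\[
T_\mu f=\int L_{\bar x}f\,d\mu(x).
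\]
This function is bounded and continuous. By the Cauchy--Schwarz inequality,
\[
|T_\mu f|^2\le\norm\mu\int L_{\bar x}\bigl(|f|^2\bigr)\,d|\mu|(x).
\]
Left invariance gives $\norm{T_\mu f}_2\le\norm\mu\,\norm f_2$, so $T_\mu$ extends
to a bounded operator on $L^2(m)$. Formula \eqref{eq:assoc} and the involution
axiom give $T_\mu T_\nu=T_{\mu*\nu}$. The adjoint relation gives
$T_\mu^*=T_{\mu^*}$. Suppose that $T_\mu=0$, and let $f\in\Cp$. Since $m$ has full
support, the continuous function $T_\mu f$ vanishes everywhere. Its value at $e$
is $\mu(f^-)$. Hence $\mu=0$.
\end{proof}

\appendix

\section{Radon measures}\label{app:radon}

The following facts can be found in~\cite[Chapter~7]{F}. For a measure $\mu$ and a
lower semicontinuous function $u:K\to[0,\infty]$ we have
\[
\mu(u)=\sup\{\mu(f):f\in\Cp,\ f\le u\}.
\]
If $u$ is the supremum of an upward directed family $(u_i)$ of such functions,
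then $\mu(u)=\sup_i\mu(u_i)$. The two iterated integrals of a function in
$C_c(K\times K)$ agree. By passing to directed suprema, the same is true for every
non-negative lower semicontinuous function on $K\times K$, and its partial
integrals are lower semicontinuous. None of this requires $\sigma$-finiteness.
Finally, an inequality between two measures that holds on $\Cp$ also holds on
non-negative lower semicontinuous functions and on relatively compact Borel sets.

\begin{Lem}\label{lem:cont}
Let $K$ be a convolution space. The function $(x,y)\mapsto u(x*y)$ is lower
semicontinuous if $u\ge0$ is lower semicontinuous. It is continuous if $u$ is
bounded and continuous.
\end{Lem}

\begin{proof}
In the first case it is a supremum of continuous functions. In the second we may
assume that $0\le u\le1$. Then $u(x*y)$ and $(1-u)(x*y)$ are both lower
semicontinuous, and their sum is $1$.
\end{proof}

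The convolution of finite measures is defined by
\[
(\mu*\nu)(f)=\iint f(x*y)\,d\mu(x)\,d\nu(y)\qquad(f\in\Cp).
\]
By directed suprema, this formula and the associativity law of
Definition~\ref{def:conv} extend to all non-negative lower semicontinuous
functions, and hence to all bounded continuous functions. In particular
$\norm{\mu*\nu}=\norm\mu\,\norm\nu$ for positive $\mu$ and $\nu$.

\section{Supports in a hypergroup}\label{app:supports}

Write $x\cdot y=\supp(\delta_x*\delta_y)$. For subsets $E,F$ of $K$, let
$E\cdot F$ be the union of the sets $x\cdot y$ with $x\in E$ and $y\in F$. A
\emph{hypergroup} in the sense of~\cite{J,BH} is an involutive convolution space
with the following three properties.
\begin{enumerate}
\item Each set $x\cdot y$ is compact.
\item The map $(x,y)\mapsto x\cdot y$ is continuous for the Michael topology.
\item We have $e\in\bar x\cdot y$ if and only if $x=y$.
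\end{enumerate}
From the second property we use only that $\{(x,y):x\cdot y\subset O\}$ is open
whenever $O$ is open. The following consequence is standard (compare~\cite{J}).

\begin{Prop}\label{prop:DJS}
Every hypergroup is a weak hypergroup.
\end{Prop}

\begin{proof}
Only the second condition of Definition~\ref{def:weak} needs proof. For
$f\in\Cp$, we have $(\mu*\nu)(f)=0$ exactly when $f(x*y)$ vanishes on
$\supp\mu\times\supp\nu$. So $\supp(\mu*\nu)$ is the closure of
$\supp\mu\cdot\supp\nu$. By the first two properties, $E\cdot F$ is compact when
$E$ and $F$ are compact. Associativity therefore gives
$(x\cdot y)\cdot z=x\cdot(y\cdot z)$.

We claim that
\begin{equation}\label{eq:rev}
z\in\bar x\cdot y\quad\Longrightarrow\quad y\in x\cdot z.
\end{equation}
Indeed, $e\in\bar z\cdot z\subset(\bar z\cdot\bar x)\cdot y$. By the third
property $\bar y\in\bar z\cdot\bar x$, and the involution axiom gives
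$y\in x\cdot z$.

Now let $C$ be compact and let $O\supset C$ be open. Since $x\cdot e=\{x\}$, there
is an open neighbourhood $V$ of $e$, invariant under $z\mapsto\bar z$, such that
$C\cdot V\subset O$. Suppose that $(\delta_{\bar x}*\delta_y)(V)>0$, and choose
$z\in V\cap(\bar x\cdot y)$. If $x\in C$, then $y\in x\cdot z\subset O$ by
\eqref{eq:rev}. If $y\in C$, we apply \eqref{eq:rev} to
$\bar z\in\bar y\cdot x$ and obtain $x\in y\cdot\bar z\subset O$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} M.~Amini and C.-H.~Chu, \emph{Harmonic functions on hypergroups},
J. Funct. Anal. \textbf{261} (2011), 1835--1864.

\bibitem{BH} W.~R.~Bloom and H.~Heyer, \emph{Harmonic Analysis of Probability
Measures on Hypergroups}, de Gruyter, Berlin, 1995.

\bibitem{Ca} H.~Cartan, \emph{Sur la mesure de Haar}, C. R. Acad. Sci. Paris
\textbf{211} (1940), 759--762.

\bibitem{Ch} Yu.~A.~Chapovsky, \emph{Existence of an invariant measure on a
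hypergroup}, preprint (2012), arXiv:1212.6571.

\bibitem{D} C.~F.~Dunkl, \emph{The measure algebra of a locally compact
hypergroup}, Trans. Amer. Math. Soc. \textbf{179} (1973), 331--348.

\bibitem{F} G.~B.~Folland, \emph{Real Analysis}, second edition, Wiley, New York,
1999.

\bibitem{J} R.~I.~Jewett, \emph{Spaces with an abstract convolution of measures},
Adv. Math. \textbf{18} (1975), 1--101.

\bibitem{S1} R.~Spector, \emph{Aper\c cu de la th\'eorie des hypergroupes}, in:
Analyse harmonique sur les groupes de Lie, Lecture Notes in Math. \textbf{497},
Springer, Berlin, 1975, 643--673.

\bibitem{S2} R.~Spector, \emph{Mesures invariantes sur les hypergroupes}, Trans.
Amer. Math. Soc. \textbf{239} (1978), 147--165.

\bibitem{We} A.~Weil, \emph{L'int\'egration dans les groupes topologiques et ses
applications}, Hermann, Paris, 1940.

\bibitem{Wi} B.~Willson, \emph{A fixed point theorem and the existence of a Haar
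measure for hypergroups satisfying conditions related to amenability}, Canad.
Math. Bull. \textbf{58} (2015), 415--422.

\end{thebibliography}

\end{document}
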